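\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Positivity for regular systems of four weights]
{Koszul complexes and positivity for regular systems of four weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A system of weights is regular if the product formula for the
Poincar\'e series of a quasi-homogeneous Jacobian algebra gives a
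polynomial. From four weights on, a regular system need not come from an
isolated singularity, and it has been asked whether the coefficients of
this polynomial are still non-negative.

We prove that they are for every regular system of four weights, by
identifying the lower half of the coefficients with a Hilbert function.
We also obtain a partial result for any odd number of weights. The
general question is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

One usually shows that a product formula has non-negative coefficients
by recognizing it as the Hilbert series of a complete intersection.
This paper deals with a formula for which the required complete
intersection may fail to exist. The formula is then only the Euler
characteristic of a complex, and its sign depends on the degrees in
which the higher homology lives.

\subsection{A question on weight systems}
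%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{weight system} is a tuple $(d_1, \dots, d_n; D)$ of positive
integers with $d_i < D$. We put
\begin{align*}
c_i = D - d_i &,& \sigma = \sum_{i=1}^n (c_i - d_i)
\end{align*}
and consider the power series
\begin{equation} \label{e:rho}
\rho(q) = \prod_{i=1}^n \frac{1 - q^{c_i}}{1 - q^{d_i}}
= \sum_{k \geq 0} \rho_k q^k .
\end{equation}
Following K.~Saito~\cite{Saito87}, the system is \emph{regular} if
$\rho$ is a polynomial. Comparing the orders of vanishing at roots of
unity shows that this is equivalent to
\begin{align} \label{e:regular}
\bigl| \{ i : r \mid d_i \} \bigr| \leq
\bigl| \{ i : r \mid c_i \} \bigr| && \text{for all $r \geq 1$.}
\end{align}
Since $q^{\sigma} \rho(q^{-1}) = \rho(q)$, the polynomial of a regular
system has degree $\sigma$ and satisfies
\begin{equation} \label{e:symm}
\rho_k = \rho_{\sigma - k} .
\end{equation}

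Let $S = \bC[x_1, \dots, x_n]$ be graded by $\deg x_i = d_i$. If some
$f \in S_D$ has an isolated critical point, then $\rho$ is the Hilbert
series of its Jacobian algebra. The system is then regular, and the
$\rho_k$, which are the multiplicities of the exponents of $f$, are
non-negative. For $n \leq 3$ every regular system arises in this
way~\cite{Saito87}. For $n = 4$ this fails, the standard example being
Ivlev's system $(1, 24, 33, 58; 265)$, see~\cite[\S12]{AGV85}.

\begin{question} \label{q:pos}
Is $\rho_k \geq 0$ for all $k$, for every regular weight system?
\end{question}

This is one of the problems of Hertling and
Zilke~\cite{HertlingZilke19}. It was raised again by
Chapoton~\cite[\S3.1]{Chapoton23}, who attaches weight systems to
fractionally Calabi--Yau posets and has to include positivity as a
separate axiom in his notion of a Weight.

\subsection{The results}
%%%%%%%%%%%%%%%%%%%%%%%%

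We answer the question for the first value of $n$ at which it does not
follow from the existence of a singularity.

\begin{theorem} \label{t:four}
For every regular weight system with $n \leq 4$, all the coefficients of
$\rho$ are non-negative.
\end{theorem}

To state the second result we need a definition. For $J \subseteq \{1,
\dots, n\}$, let $\Gamma_J$ be the additive monoid generated by the
$d_j$ with $j \in J$, and let
\[
I(J) = \{ 1 \leq i \leq n \,:\, c_i \in \Gamma_J \} .
\]

\begin{defn}
The set $J$ is \emph{deficient} if $|I(J)| < |J|$.
\end{defn}

By Kouchnirenko's criterion~\cite{Kouchnirenko76}, see
also~\cite{HertlingKurbel12}, an isolated singularity with the given
weights exists exactly when there are no deficient sets, and it is
enough to test the sets of size at most $(n+1)/2$. For odd $n$,
positivity does not require the tests of the largest size.

\begin{theorem} \label{t:odd}
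Consider a regular weight system with $n = 2m-1$ weights which has no
deficient set of size less than $m$. Then all the coefficients of $\rho$
are non-negative.
\end{theorem}

These theorems fall short of a full answer to Question~\ref{q:pos}. The
first case that they leave open is that of five weights with a deficient
pair, see Section~\ref{ssec:limits}.

\subsection{On the proof}
%%%%%%%%%%%%%%%%%%%%%%%%%

The proofs occupy Section~\ref{sec:proof}. We replace each factor
$1 - q^{c_i}$ of~\eqref{e:rho} by a two-term complex
\[
S(-c_i) \xrightarrow{\theta_i} S ,
\]
where the $\theta_i \in S_{c_i}$ are chosen independently and need not
be the partial derivatives of a function. The tensor product of these
complexes is a Koszul complex with Euler characteristic $\rho$.

In the situations of the two theorems, the $\theta_i$ have at most a
curve of common zeros, so the only higher homology is $H_1$. When the
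curve is present, $H_1$ is infinite dimensional. We show that it is
nevertheless zero in degrees $k \leq \sigma/2$, so that
\begin{align} \label{e:half}
\rho_k = \dim \bigl( S/(\theta_1, \dots, \theta_n) \bigr)_k
&& \text{for $k \leq \sigma/2$.}
\end{align}
The other coefficients are then given by~\eqref{e:symm}. For four
weights, the main point is that regularity forces the zero scheme, away
from the origin, to be a short curvilinear thickening of a single
monomial curve.

\subsection{Previous work}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The closest earlier result is Saito's theorem for three
weights~\cite{Saito87}. The difference between
condition~\eqref{e:regular} and Kouchnirenko's criterion is studied by
Hertling with Kurbel, Zilke and
Mase~\cite{HertlingKurbel12,HertlingZilke19,HertlingMase22}. The last of
these papers lists regular systems that admit no isolated singularity.
Lemmas~\ref{l:strata} and~\ref{l:core} below are standard steps in the
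proof of the criterion, and we include their short proofs.

The duality between Koszul homology and local cohomology in
Lemma~\ref{l:euler} is also standard. For Jacobian ideals with a
one-dimensional zero locus it has been used systematically by Dimca and
M.~Saito~\cite{DimcaSaito12}. The relevance of Frobenius numbers to
divisibility conditions such as~\eqref{e:regular} was pointed out by
Pizzato, Sano and Tasin~\cite{PST17} in their work on weighted complete
intersections.

\section{Proof of the theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:proof}

Throughout this section $(d_1, \dots, d_n; D)$ is a regular weight
system.

\subsection{The Koszul complex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\theta = (\theta_1, \dots, \theta_n) \in \prod_i S_{c_i}$, let
$M = S/(\theta_1, \dots, \theta_n)$ and let $Z \subseteq \bC^n$ be the
set of common zeros of the $\theta_i$. We write $\fm = (x_1, \dots,
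x_n)$. A statement holds for \emph{general} $\theta$ if it holds on a
dense Zariski open subset of $\prod_i S_{c_i}$.

\begin{lemma} \label{l:euler}
If $\dim Z \leq 1$, then for all $k \geq 0$
\[
\rho_k = \dim M_k - \dim H^1_{\fm}(M)_{\sigma - k} .
\]
\end{lemma}
\begin{proof}
Let $H_i$ be the homology of the Koszul complex of $\theta$, so that
$H_0 = M$ and $\rho_k = \sum_i (-1)^i \dim (H_i)_k$. The ideal generated
by the $\theta_i$ has grade at least $n-1$. By the grade sensitivity of
the Koszul complex~\cite[\S1.6]{BrunsHerzog98}, we have $H_i = 0$ for
$i \geq 2$ and
\[
H_1 \simeq \Ext^{n-1}_S \bigl( M, S(-{\textstyle\sum} c_i) \bigr)
= \Ext^{n-1}_S (M, \omega)(-\sigma) ,
\]
where $\omega = S(-\sum d_i)$. By graded local
duality~\cite[\S3.6]{BrunsHerzog98}, the space $\Ext^{n-1}_S(M,
\omega)_{\ell}$ is dual to $H^1_{\fm}(M)_{-\ell}$. Now take
$\ell = k - \sigma$.
\end{proof}

\begin{cor} \label{c:criterion}
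Suppose that, for some $\theta$, we have $\dim Z \leq 1$ and
$H^1_{\fm}(M)_j = 0$ for all $j \geq \sigma/2$. Then~\eqref{e:half}
holds, and $\rho_k \geq 0$ for all $k$.
\end{cor}
\begin{proof}
The first assertion follows from Lemma~\ref{l:euler}, and the second
from the first together with~\eqref{e:symm}.
\end{proof}

\subsection{Deficient sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

For non-empty $J \subseteq \{1, \dots, n\}$, let $T_J \subseteq \bC^n$
be the torus of points whose non-zero coordinates are exactly those
indexed by $J$. If $i \notin I(J)$, then $\theta_i$ vanishes identically
on $T_J$.

\begin{lemma} \label{l:strata}
If $J$ is non-empty and not deficient, then $Z \cap T_J = \varnothing$
for general $\theta$.
\end{lemma}
\begin{proof}
For $i \in I(J)$, the space $S_{c_i}$ contains a monomial which vanishes
nowhere on $T_J$. Passing through a given point of $T_J$ therefore
imposes $|I(J)|$ independent linear conditions on $\theta$. Counting
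dimensions in the incidence variety shows that, for general $\theta$,
the set $Z \cap T_J$ is empty or has dimension at most
$|J| - |I(J)| \leq 0$. This set is stable under the action of
$\bC^{\times}$ with weights $d_1, \dots, d_n$, whose orbits in $T_J$ are
curves. Hence it is empty.
\end{proof}

In particular, if there are no deficient sets then $Z = \{0\}$ for
general $\theta$. In that case $H^1_{\fm}(M) = 0$, and
Corollary~\ref{c:criterion} applies.

\begin{lemma} \label{l:core}
No set of size one is deficient. If $J$ is deficient, then so is
$J' = J \setminus I(J)$, and $I(J') \cap J = \varnothing$.
\end{lemma}
\begin{proof}
By~\eqref{e:regular}, each $d_j$ divides some $c_i$. This gives the
first assertion.

Let $i \in I(J')$ and write $D = d_i + \sum_{l \in J'} m_l d_l$ with
$m_l \geq 0$. Some $m_l$ is positive, since $d_i < D$. If $i$ belonged
to $J$, subtracting $d_l$ would give $c_l \in \Gamma_J$, contrary to
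$l \in J'$. Thus $I(J') \subseteq I(J) \setminus J$, and
\[
|I(J')| \leq |I(J)| - |I(J) \cap J| < |J| - |I(J) \cap J| = |J'| .
\qedhere
\]
\end{proof}

Note that $J'$ has at least two elements and that $I(J')$ is non-empty.
In particular, the full set $\{1, \dots, n\}$ is never deficient.

\subsection{Four weights}
%%%%%%%%%%%%%%%%%%%%%%%%%
\label{ssec:four}

In this subsection we assume that $n = 4$ and that $d_i \leq D/2$ for
all $i$. We shall use Sylvester's theorem: if $a, b$ are coprime
positive integers, then every integer greater than $ab - a - b$ lies in
the monoid $\langle a, b \rangle$ that they generate.

\begin{lemma} \label{l:pair}
Suppose that $P = \{1,2\}$ is deficient. Write $d_1 = ag$ and $d_2 = bg$
with $a, b$ coprime, and put $F = ab - a - b$. After possibly exchanging
the indices $3$ and $4$, the following hold.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
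\item \label{it:c3}
$I(P) = \{3\}$ and $c_3 = abg$.
\item \label{it:large}
$d_4 \geq d_1 + d_2 + d_3$.
\item \label{it:middle}
$\sigma/2 = Fg + c_4$.
\item \label{it:unique}
$P$ is the only deficient pair.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:core}, the set $I(P)$ is non-empty and disjoint from
$P$. Since $P$ is deficient, we may assume that $I(P) = \{3\}$. Each of
$d_1, d_2$ divides some $c_i$, and necessarily $i = 3$. Hence $abg$
divides $c_3$.

By~\eqref{e:regular} with $r = g$, there is an index $s \neq 3$ such
that $g \mid c_s$. As $s \notin I(P)$, the integer $c_s/g$ is not in
$\langle a, b \rangle$, so $c_s \leq Fg$. Therefore
\[
c_3 < D \leq 2 c_s < 2abg ,
\]
which proves~(\ref{it:c3}). Moreover,
\[
d_s - d_3 = c_3 - c_s \geq (ab - F) g = d_1 + d_2 .
\]
This forces $s = 4$ and proves~(\ref{it:large}). For~(\ref{it:middle})
we compute
\[
\sigma/2 = 2D - (d_1 + d_2 + d_3 + d_4) = (c_3 - d_1 - d_2) + c_4
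= Fg + c_4 .
\]

Finally, let $Q$ be another deficient pair. Applying~(\ref{it:c3})
and~(\ref{it:large}) to $Q$ shows that the index of the largest weight,
namely $4$, lies neither in $Q$ nor in $I(Q)$. Up to exchanging $1$ and
$2$, we thus have $Q = \{1,3\}$ and $I(Q) = \{2\}$. Then $d_1 \mid c_2$,
so $2 \in I(P)$, a contradiction.
\end{proof}

\begin{lemma} \label{l:triple}
If there is a deficient set, then there is a deficient pair. In that
case, with the indices numbered as in Lemma~\ref{l:pair}:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:monomial}
There is a monomial $x_1^u x_2^v x_4^r$ of degree $c_4$ with $r \geq 1$.
\item \label{it:support}
For general $\theta$ we have $Z \subseteq \{0\} \cup T_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
A deficient set has two or three elements. Let $J$ be a deficient triple
with complement $\{t\}$. By Lemma~\ref{l:core} we have $|J'| \geq 2$ and
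$I(J') = \{t\}$, so every pair contained in $J'$ is deficient. This
proves the first assertion. By Lemma~\ref{l:pair}(\ref{it:unique}) it
also shows that $J' = P$ and $t = 3$. Thus the only set other than $P$
which can be deficient is $J = \{1,2,4\}$, and if it is, then
$I(J) = \{3,4\}$.

Whether or not this set $J$ is deficient, $I(J)$ meets $J$. Hence there
is a monomial of degree $D$ in $x_1, x_2, x_4$. Its exponent $e$ in
$x_4$ cannot be $0$, since $I(P) \cap P = \varnothing$, and it cannot be
$1$, since $4 \notin I(P)$. Dividing by $x_4$ gives~(\ref{it:monomial})
with $r = e - 1$.

By Lemma~\ref{l:strata}, to prove~(\ref{it:support}) it remains to treat
$T_J$ when $J$ is deficient. In that case $1, 2 \notin I(J)$, so no
monomial of degree $D$ in $x_1, x_2, x_4$ involves $x_1$ or $x_2$.
Consequently $x_4^r$ is the only monomial of degree $c_4$ in these
variables, and a general $\theta_4$ has no zeros on $T_J$.
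\end{proof}

We now come to the main step.

\begin{prop} \label{p:vanishing}
Suppose that there is a deficient set. Then there exists $\theta$ such
that $\dim Z = 1$ and $H^1_{\fm}(M)_j = 0$ for all $j \geq \sigma/2$.
\end{prop}
\begin{proof}
We keep the notation of the last two lemmas. Choose $\theta$ in a dense
open set on which Lemma~\ref{l:triple}(\ref{it:support}) holds and every
monomial of degree $c_i$ has a non-zero coefficient in $\theta_i$.

Since $I(P) = \{3\}$, the polynomials $\theta_1, \theta_2, \theta_4$ lie
in $(x_3, x_4)$. The only monomials of degree $c_3 = abg$ in $x_1, x_2$
are $x_1^b$ and $x_2^a$. After rescaling these two variables we may
therefore assume that
\[
\theta_3 \equiv x_1^b - x_2^a \pmod{(x_3, x_4)} .
\]
Thus $Z$ is the curve defined by the prime ideal
$\fp = (x_1^b - x_2^a, x_3, x_4)$, and
\begin{align*}
S/\fp = \bC[t^a, t^b] &,& \deg t = g .
\end{align*}

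We first bound the thickness of $M$ along this curve. As
$c_1 = d_3 + (b-1) d_1$, and $x_1^{b-1}$ is the only monomial of degree
$(b-1)d_1$ in $x_1, x_2$, we have
\[
\theta_1 \equiv \lambda x_1^{b-1} x_3 \pmod{(x_3^2, x_4)}
\]
with $\lambda \neq 0$. Hence $\theta_1, \theta_3, x_4$ generate the
maximal ideal of the three-dimensional regular local ring $S_{\fp}$. It
follows that $S_{\fp}/(\theta_1, \theta_3)$ is a discrete valuation ring
with uniformizer $x_4$. The monomial of
Lemma~\ref{l:triple}(\ref{it:monomial}) has valuation $r$ in this ring,
so the elements of $S_{c_4}$ with valuation greater than $r$ form a
proper linear subspace. Keeping $\theta_1, \theta_2, \theta_3$ fixed and
staying in our open set, we choose $\theta_4$ outside this subspace.
Then
\begin{align} \label{e:local}
\fp M_{\fp} = x_4 M_{\fp} &,& x_4^r M_{\fp} = 0 &,& r d_4 \leq c_4 .
\end{align}

Let $V = M[x_1^{-1}]$. The associated primes of a graded module are
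graded, and the only graded primes of $S$ containing all the $\theta_i$
are $\fp$ and $\fm$. So a graded $V$-module vanishes as soon as its
localization at $\fp$ does. By~\eqref{e:local} we get
\begin{align*}
\fp V = x_4 V &,& x_4^r V = 0 &,& V / x_4 V = \bC[t, t^{-1}] .
\end{align*}
Since $x_1$ vanishes on $Z$ only at the origin, we also have
\[
H^1_{\fm}(M) = \coker (M \to V) .
\]
It thus suffices to show that $S_j \to V_j$ is surjective for
$j \geq \sigma/2$.

Filter $V$ by the ideals $x_4^i V$, where $0 \leq i \leq r$. For
$i < r$, the degree $j$ part of $x_4^i V / x_4^{i+1} V$ is zero unless
$j - i d_4 = \ell g$ for an integer $\ell$, and in that case it is
spanned by $x_4^i t^{\ell}$. By Lemma~\ref{l:pair}(\ref{it:middle})
and~\eqref{e:local},
\[
\ell g \geq Fg + c_4 - (r-1) d_4 > Fg .
\]
Hence $\ell = ua + vb$ for some $u, v \geq 0$, and $x_4^i t^{\ell}$ is
the class of the monomial $x_1^u x_2^v x_4^i \in S_j$. Descending
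induction on $i$ now shows that the image of $S_j$ contains
$(x_4^i V)_j$ for all $i$, and the case $i = 0$ is the required
surjectivity.
\end{proof}

\subsection{Proof of Theorem~\ref{t:four}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We reduce to the setting of Section~\ref{ssec:four}. Suppose that
$d_i > D/2$ for some $i$. By~\eqref{e:regular}, $d_i$ divides some
$c_j$. Since $c_j < 2d_i$, we have $c_j = d_i$. Then $j \neq i$ and
$c_i = d_j$, so the $i$-th and $j$-th factors of~\eqref{e:rho} cancel,
and both weights may be deleted. Repeating this, we may assume that all
the weights are at most $D/2$.

Doubling $D$ and all the weights replaces $\rho(q)$ by $\rho(q^2)$, so
we may assume that $D$ is even. Adjoining a weight equal to $D/2$ does
not change $\rho$, so we may assume that $n = 4$.

The hypothesis of Corollary~\ref{c:criterion} is now satisfied, by
Lemma~\ref{l:strata} if there are no deficient sets and by
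Proposition~\ref{p:vanishing} otherwise. This proves the theorem.

\subsection{Proof of Theorem~\ref{t:odd}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We may assume that there is a deficient set $J$. Then $m \geq 2$, since
the full index set is not deficient. By Lemma~\ref{l:core} the set $J'$
is deficient, so $|J'| \geq m$. Its subsets of size $m-1$ are not
deficient, so $|I(J')| \geq m-1$. As $I(J')$ is disjoint from $J$ and
$n = 2m-1$, we conclude that $J = J'$ has exactly $m$ elements and that
$I = I(J)$ is its complement.

There is no second deficient set $J_2$. Indeed, the intersection
$A = J \cap J_2$ would satisfy $1 \leq |A| < m$. The set $I(A)$ would be
contained in the complement of $J \cup J_2$, which has $|A| - 1$
elements. Thus $A$ would be deficient, contrary to the hypothesis.

Let $\theta$ be general. By Lemma~\ref{l:strata},
$Z \subseteq \{0\} \cup T_J$. For $i \in I$, let $h_i$ be the
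restriction of $\theta_i$ to the coordinate subspace $\bC^J$. The
$\theta_j$ with $j \in J$ vanish on this subspace, so $Z$ is the common
zero set of the $m-1$ polynomials $h_i$ in $\bC^J$. The $h_i$ are
general members of linear systems without base points on $T_J$. By
Bertini's theorem, $Z \cap T_J$ is a smooth curve along which the matrix
$(\partial h_i / \partial x_j)$ has rank $m-1$. In particular,
\[
R = \bC[x_j : j \in J] / (h_i : i \in I)
\]
is a one-dimensional complete intersection.

For $j \in J$, write
\[
\theta_j \equiv \sum_{i \in I} a_{ji} x_i \pmod{(x_i : i \in I)^2} ,
\]
where $a_{ji}$ is a polynomial of degree $D - d_i - d_j$ in the
variables indexed by $J$. Keep the $h_i$ fixed. The curve $Z \cap T_J$
consists of finitely many $\bC^{\times}$-orbits, so the condition that
$(a_{ji})$ has rank $m-1$ along it is open. It is satisfied by
$a_{ji} = \partial h_i / \partial x_j$, so we may assume that it holds
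for our $\theta$. By Nakayama's lemma, the $x_i$ with $i \in I$ then
vanish in the local ring of $M$ at every point of $Z \setminus \{0\}$.
The kernel of the surjection $M \to R$ therefore has finite length, and
$H^1_{\fm}(M) = H^1_{\fm}(R)$.

The canonical module of $R$ is $R(\alpha)$, where
\[
\alpha = \sum_{i \in I} c_i - \sum_{j \in J} d_j
= (m-1) D - \sum_{i=1}^n d_i = \frac{\sigma - D}{2} .
\]
By local duality, $H^1_{\fm}(R)$ vanishes in degrees greater than
$\alpha$. Since $\alpha < \sigma/2$, Corollary~\ref{c:criterion}
applies, and the theorem follows.

\section{Discussion and comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Systems without a singularity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{t:four} covers infinitely many systems to which the
argument with the Jacobian algebra does not apply.

\begin{example}
Let $b \geq 4$ be even, and put
\begin{align*}
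a = b^2 + 1 &,& g = b - 2 &,& y = b^3 - b^2 - b - 1 .
\end{align*}
Then $y = 1 + (a+b)g = ab - a - 2b$. The first expression shows that $y$
is coprime to $g$. Since $a$ is odd, the second shows that $y$ is
coprime to $a$ and to $b$. Consider the system
\[
(d_1, d_2, d_3, d_4; D) = (ag, \, bg, \, 1, \, y; \, abg + 1) .
\]
A direct calculation gives
\begin{align*}
c_2 = (g+1) y &,& c_3 = abg &,& c_4 = (ab - a - b) g .
\end{align*}

We check~\eqref{e:regular} for $r > 1$. If $r$ divides $y$, then it
divides no other weight, and it divides $c_2$. If it divides exactly one
of $d_1, d_2$, then it divides $c_3$. If it divides both, then it
divides $g$, hence also $c_3$ and $c_4$. So the system is regular.

On the other hand, $c_1 \equiv c_2 \equiv 1 \pmod{g}$, and
$ab - a - b \notin \langle a, b \rangle$. Thus $\{1,2\}$ is deficient,
and there is no isolated singularity with these weights. The first
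member of the family is $(34, 8, 1, 43; 137)$.
\end{example}

\subsection{Comparison and limitations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{ssec:limits}

\subsubsection{The relation between numerators and denominators}
Condition~\eqref{e:regular} makes sense for arbitrary positive integers
$c_i$ and $d_i$, but in that generality it does not imply positivity.
For instance,
\[
\frac{(1-q)(1-q^6)}{(1-q^2)(1-q^3)} = 1 - q + q^2 .
\]
The requirement that $c_i + d_i$ be independent of $i$ is therefore
essential. In the case of four weights, it produces the monomial which
bounds the thickness of the curve, and it places the centre of symmetry
at $Fg + c_4$.

\subsubsection{Algebras versus truncations}
When an isolated singularity exists, $\rho$ is the Hilbert series of a
finite dimensional Gorenstein algebra, whose duality
explains~\eqref{e:symm}. In the remaining cases treated here, the
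algebra $M$ is infinite dimensional and we only compare it with $\rho$
up to the middle degree. We do not construct a finite dimensional
Gorenstein algebra with Hilbert series $\rho$.

\subsubsection{More weights}
By Theorem~\ref{t:odd}, a regular system of five weights with a negative
coefficient would have to contain a deficient pair. Along the
corresponding curve, $M$ can be thickened in two directions rather than
one, and the degree estimate in Proposition~\ref{p:vanishing} is no
longer available. Our method does not decide this case.

\end{document}
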